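\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\End}{\mathcal{E}nd\,}
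\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\len}{length}

\title[Implicitization by Pfaffians of nearly linear size]{Implicitization of surfaces with multiple base points by Pfaffians of nearly linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{implicitization, residual resultant, base points, Pfaffian, Ulrich bundle}

\begin{document}

\begin{abstract}
We show that the affine implicit equation of a birationally parametrized tensor product surface of bidegree $(a,b)$ and implicit degree $\delta$, with arbitrary base points, is the Pfaffian of a matrix of affine linear forms of size $O(\delta+\nu+(a+b)\log(a+b))$. Here $\nu$ is at most the number of infinitely near multiple base points. It is zero for ordinary base points of any number, position and multiplicity. We also express the residual resultant of an arbitrary finite base scheme as a single Pfaffian, under a degree condition that is logarithmic when $\nu=0$.
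\end{abstract}

\maketitle

\section{\large Introduction}

A \emph{matrix representation} of a surface in three-dimensional space is a matrix of polynomials of degree at most one whose rank drops precisely along the surface. In this article we ask how small a square matrix representation of a parametrized surface can be when the parametrization has multiple base points.

Let $Q=\PP^1\times\PP^1$, and let $\lambda:Q\dashrightarrow\PP^3$ be given by four forms of bidegree $(a,b)$ with no common factor. Suppose that its image is a surface, with irreducible equation $\Phi$. Each base point of multiplicity $\mu$ lowers the number $\delta=\deg\lambda\cdot\deg\Phi$ by $\mu^2$ from its largest value $2ab$, so $\delta$ can be as small as a linear function of $a$ and $b$, or smaller. Sederberg and Chen \cite{SC} observed in experiments that base points also make the implicitization matrices simpler. One would like a theorem to this effect, with an exact formula whose size is governed by $\delta$ instead of $ab$.

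Most results assume that the base points are absent or are local complete intersections. This is so for the method of moving quadrics \cite{CGZ,BCD,AHW,BC}, for exact formulas from approximation complexes \cite{Bot}, and for the residual resultants used by Bus\'e \cite{Bus} and by Duarte and Seceleanu \cite{DS}, whose paper is our starting point. Chen and Wang \cite{CW} recently allowed arbitrary base points. They obtain $\Phi^{\deg\lambda}$ as the greatest common divisor of the maximal minors of a matrix of linear and quadratic forms, which is square under a further vanishing hypothesis. In all of these constructions the rows are indexed by forms of a bidegree tied to $(a,b)$.

A second source of formulas is the theory of Ulrich bundles, which in rank two leads to Pfaffians \cite{ESW}. Beauville \cite[Section 4]{Bea18} suggested that every rational surface might carry such a bundle. They exist when the polarization $H$ satisfies $H^1(\OO(H))=0$ \cite{Cas}, and for large multiples of any polarization \cite{CH}. The vanishing of $H^1$ says that the base points impose independent conditions. It often fails when $\delta$ is small, and the standard construction cannot do without it \cite{AC}.

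We make no assumption on the position or the type of the base points. They enter our bounds through one integer $\nu$ (Definition~\ref{def:nu}), which vanishes unless some base point has at least two multiple points infinitely near to it. Our main result, Theorem~\ref{thm:implicit}, says that for every integer
\[
c\ \ge\ 4\nu+(a+b+1)\log_2(2a+2b+2)
\]
and any nonzero linear forms $\ell_1,\dots,\ell_c$ there is a skew-symmetric matrix $M$ of linear forms, of size $2(\delta+c)$, such that
\[
\Pf(M)=\ell_1\cdots\ell_c\cdot\Phi^{\deg\lambda}.
\]
If every $\ell_i$ is the equation of the plane at infinity, the affine Pfaffian has no extraneous factor. No Pfaffian of linear forms of size less than $2\delta$ has degree $\delta$. For $\nu=0$ the size is therefore optimal up to an additive term that is nearly linear in $a+b$.

Theorem~\ref{thm:resultant} is the corresponding statement for residual resultants. If $\nu=0$ and the base ideal is generated in bidegree $(k,l)$, the residual resultant is exactly a Pfaffian once the three bidegrees exceed $(k,l)$ by about $\frac13\log_2(k+l)+1$ in each entry. The theorem also covers $\nu>0$, with a larger excess. We do not settle Beauville's question, whose special form for embedded surfaces amounts to $c=0$. We also do not know whether the term $\nu$, which can be of order $ab$, is needed.

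Both theorems come from one construction. We rule the blow-up of $Q$ by rational curves of degree $e$, and we find a bundle of rank two whose direct image on $\PP^1$ is balanced up to an error of $\frac12\log_2e$. The Hodge index theorem bounds the degrees of those subbundles of the direct image that do not move when the bundle is modified along general fibers. A differentiation argument then shows that the subbundles that do move can exceed this bound only by a logarithm.

Section~\ref{s:base} fixes notation for base points and residual resultants. The bundle is constructed in section~\ref{s:bundles}. We apply it to residual resultants in section~\ref{s:resultant} and to implicitization in section~\ref{s:implicit}, and we close with examples in section~\ref{s:examples}.

We work over $\CC$. A sheaf is \emph{acyclic} if all its cohomology groups, including $H^0$, vanish.

\section{\large Base points and the residual resultant}\label{s:base}

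Let $R=\CC[s,t,u,v]$ be the bigraded coordinate ring of $Q$. Let $G\subseteq R$ be a bihomogeneous ideal with finitely many zeros in $Q$, and let $\cG$ be its ideal sheaf. Blow up a zero of $\cG$, divide the pullback of $\cG$ by the largest possible power of the equation of the exceptional curve, and repeat. After finitely many steps the ideal becomes trivial. The centers $q$ of these blow-ups are the \emph{base points}, and the exponents $\mu_q\ge1$ are their \emph{multiplicities}. A base point is \emph{proper} if it lies on $Q$, and \emph{infinitely near} otherwise.

\begin{definition}\label{def:nu}
For a proper base point $p$, let $\nu_p$ be the number of base points of even multiplicity that are equal or infinitely near to $p$. We set
\[
\nu=\sum_p\max\{0,\nu_p-2\}.
\]
\end{definition}

Let $X$ be the blow-up of $Q$ at all the base points and at two further general points $o_1,o_2$. We write $K$ for its canonical class, $E_q$ for the total transform of the exceptional curve over $q$, and $O_1,O_2$ for the exceptional curves over $o_1,o_2$. The pullback of the class of bidegree $(a,b)$ is again denoted $(a,b)$. With $E=\sum\mu_qE_q$ we have $\cG\cdot\OO_X=\OO_X(-E)$.

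The curves of bidegree $(1,1)$ through $o_1$ and $o_2$ define a morphism $f:X\to\PP^1$ with general fiber $\PP^1$. The fiber class $F=(1,1)-O_1-O_2$ satisfies
\[
F\cdot(a,b)=a+b,\qquad F\cdot E_q=0,\qquad F\cdot O_i=1,\qquad F\cdot K=-2.
\]

\begin{lemma}\label{lem:ruling}
Over $\PP^1$, the surface $X$ is obtained from a Hirzebruch surface by blowing up points. If there are centers above a given point of $\PP^1$, then either there is only one, or they are the base points equal or infinitely near to a single proper base point.
\end{lemma}

\begin{proof}
View $Q$ as a quadric in $\PP^3$, so that the pencil is cut out by the planes through the line $o_1o_2$. This line is general, so no such plane contains two proper base points. The two reducible members of the pencil consist of lines through $o_1$ or $o_2$, and they contain no base point. Contracting one component of each on the blow-up of $Q$ at $o_1,o_2$ gives a Hirzebruch surface.
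\end{proof}

Suppose that $\cG(k,l)$ is globally generated, and let $(a_i,b_i)\ge(k+1,l+1)$ for $i=0,1,2$. The space $V_i=H^0(\cG(a_i,b_i))$ generates the line bundle of class $H_i=(a_i,b_i)-E$ on $X$, and it embeds a dense open subset of $X$. The existence theorem for resultants of Bus\'e, Elkadi and Mourrain thus takes the following form.

\begin{proposition}[{\cite[Proposition 1]{BEM}}]\label{prop:res}
There is an irreducible polynomial $\Res_\cG$ on $V_0\times V_1\times V_2$ that vanishes at $(f_0,f_1,f_2)$ if and only if the sections $f_i\in H^0(\OO_X(H_i))$ have a common zero on $X$. Its degrees in $f_0,f_1,f_2$ are $N_0=H_1\cdot H_2$, $N_1=H_0\cdot H_2$ and $N_2=H_0\cdot H_1$.
\end{proposition}

We call $\Res_\cG$ the \emph{residual resultant}. When $G$ is locally a complete intersection it is the polynomial studied in \cite{DS}.

\section{\large Rank two bundles and their direct images}\label{s:bundles}

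In this section $D$ is a nef class of the form $(a,b)-rE$ with $r$ odd, and we assume that its fiber degree
\[
e=D\cdot F=2n
\]
is even and positive. The ideal $G$ plays no role here, apart from supplying the points $q$ and the integers $\mu_q$. Our goal is Theorem~\ref{thm:balanced}.

If $\cE$ is a bundle of rank two with determinant $K+D'$, for any class $D'$, then Riemann--Roch gives
\begin{equation}\label{eq:RR}
\chi(\cA\otimes\cE)=\rk(\cA)\,\chi(\cE)+2\ch_2(\cA)+D'\cdot c_1(\cA)
\end{equation}
for every coherent sheaf $\cA$.

\subsection{Admissible bundles and their deformations}
The material of this subsection is standard in the theory of prioritary sheaves \cite{Wal,CH}; see also \cite{Art}.

\begin{definition}
A bundle of rank two on $X$ is \emph{admissible} if its restriction to a general fiber of $f$ is $\OO(\alpha)\oplus\OO(\beta)$ with $0\le\alpha\le\beta\le\alpha+1$.
\end{definition}

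\begin{lemma}\label{lem:admissible}
If $\cE$ is admissible, then $H^2(\cE)=0$ and $\Hom(\cE,\cE(K))=0$. If moreover $H^1(\cE)=0$, then $H^1(\cE|_\Gamma)=0$ for every curve $\Gamma$ with $\Gamma\cdot F=1$.
\end{lemma}

\begin{proof}
The bundles $\cE^*(K)$, $(\End\cE)(K)$ and $\cE^*(K+\Gamma)$ have no sections on a general fiber, hence none on $X$. By Serre duality $H^2(\cE)=H^2(\cE(-\Gamma))=0$, and the lemma follows.
\end{proof}

A torsion-free sheaf $\cE$ with $\Hom(\cE,\cE(K))=0$ has $\Ext^2(\cE,\cE)=0$. It therefore belongs to a \emph{complete family}, that is, a flat family over a smooth irreducible variety whose Kodaira--Spencer maps are all surjective. An open subset of a Quot scheme provides one \cite[Section 2.2]{HL}. A \emph{general deformation} of $\cE$ is a general member of such a family. It has the same determinant and Euler characteristic as $\cE$.

Recall that the obstruction to extending a section along a first order deformation is the cup product of the section with the class of the deformation. If the number of sections is constant near a point of a complete family, all these cup products vanish at that point.

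\begin{lemma}\label{lem:smoothing}
Let $\cE$ be admissible, let $p\in X$, and let $L$ be a line in the fiber of $\cE$ at $p$. Let $\cE_L\subset\cE$ be the sheaf of sections whose value at $p$ lies in $L$. Then a general deformation of $\cE_L$ is an admissible bundle.
\end{lemma}

\begin{proof}
We have $\Hom(\cE_L,\cE_L(K))\subseteq\Hom(\cE,\cE(K))=0$. The sheaf $\End\cE_L$ has finite colength in $\End\cE$, so its $H^2$ vanishes. Hence $\Ext^1(\cE_L,\cE_L)$ maps onto the space of first order deformations of the stalk at $p$. In local coordinates this stalk is the cokernel of the column $(x,y,0)^T$. Along a suitable smooth curve in the base of a complete family, with parameter $\tau$, the column becomes $(x,y,\tau)^T$ modulo $\tau^2$. The nearby members with $\tau\neq0$ are thus locally free. The condition on a general fiber is open.
\end{proof}

\begin{cor}\label{cor:nosections}
For every admissible $\cE$ there is an admissible $\cE'$ with the same determinant, with $H^0(\cE')=0$, and with $h^1(\cE')\le h^1(\cE)$.
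\end{cor}

\begin{proof}
If $\cE$ has a nonzero section, choose $p$ and $L$ so that its value at $p$ is not in $L$. Then $h^0(\cE_L)=h^0(\cE)-1$ and $h^1(\cE_L)=h^1(\cE)$. Pass to a general deformation of $\cE_L$ and repeat.
\end{proof}

\subsection{General modifications of a bundle on the line}
A set $A\subseteq\NN^N$ is a \emph{down-set} if $\alpha\in A$ and $\beta\le\alpha$ imply $\beta\in A$. Let $\sigma(\alpha)$ denote the number of nonzero entries of $\alpha$. The next lemma is a version of the edge isoperimetric inequality for the cube \cite{Har}.

\begin{lemma}\label{lem:downset}
Every finite nonempty down-set $A$ satisfies $\sum_{\alpha\in A}\sigma(\alpha)\le\frac12|A|\log_2|A|$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Slice $A$ according to the last coordinate. The slices are down-sets of sizes $p_i|A|$ with $p_0\ge p_1\ge\cdots$. By induction it is enough to prove that $\sum_ip_i\log_2(1/p_i)\ge2(1-p_0)$. If $p_0\le\frac12$, the left side is at least $\log_2(1/p_0)\ge2(1-p_0)$. If $p_0\ge\frac12$, it is at least $-p_0\log_2p_0-(1-p_0)\log_2(1-p_0)$. This concave function agrees with $2(1-p_0)$ at $p_0=\frac12$ and at $p_0=1$.
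\end{proof}

Let $\cV$ be a bundle of rank $e$ on $\PP^1$, and let $z$ be the affine coordinate. Take finitely many disjoint blocks of indeterminates $\mathbf t_i=(z_i,\dots)$, and let $\Omega$ be the field they generate over $\CC$. For each $i$ let $W_i$ be a subspace of the fiber of $\cV$ at the point $z=z_i$ that is defined over $\CC(\mathbf t_i)$. The \emph{modification} $\cV'\subseteq\cV_\Omega$ is the bundle on $\PP^1_\Omega$ of sections whose value at $z_i$ lies in $W_i$ for every $i$. For a subbundle $\cN\subseteq\cV$, always understood to be defined over $\CC$, we put $\cN'=\cN_\Omega\cap\cV'$.

As in the Grauert--M\"ulich theorem, we differentiate a destabilizing section with respect to the parameters. The shape of the bound was suggested by Raynaud's bundles \cite{Ray}, whose ranks are exponential in the genus.

\begin{proposition}\label{prop:log}
Let $\gamma$ be a real number such that $\chi(\cN')\le\gamma\rk\cN$ for every subbundle $\cN\subseteq\cV$. Then every summand $\OO(c)$ of $\cV'$ satisfies
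\[
c+1\le\gamma+\tfrac12\log_2e.
\]
\end{proposition}

\begin{proof}
Choose a nonzero section $s\in H^0(\cV'(-c))\subseteq H^0(\cV(-c))\otimes_\CC\Omega$. The partial derivatives with respect to the indeterminates act on the factor $\Omega$. The condition at $z_i$ is a system of linear equations with coefficients in $\CC(\mathbf t_i)$, so it is preserved by derivatives with respect to the other blocks. A higher derivative $\partial^\alpha s$ therefore violates at most $\sigma(\alpha)$ of the conditions, whatever the order of $\partial^\alpha$. Multiplying it by the corresponding factors $z-z_i$ gives a map
\begin{equation}\label{eq:derivative}
\OO(c_\alpha)\longrightarrow\cV'\qquad\text{with }c_\alpha\ge c-\sigma(\alpha).
\end{equation}

Consider the $\Omega(z)$-span of all the $\partial^\alpha s$ in the generic fiber of $\cV_\Omega$. It is stable under the partial derivatives, whose field of constants is $\CC(z)$. Its reduced echelon basis, taken with respect to a basis of the generic fiber of $\cV$, thus has zero derivatives. Hence the span is the generic fiber of $\cN_\Omega$ for a subbundle $\cN\subseteq\cV$.

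Fix a monomial order. Let $A$ be the set of $\alpha$ for which $\partial^\alpha s$ is not in the $\Omega(z)$-span of the $\partial^\beta s$ with $\beta$ earlier than $\alpha$. Then $|A|=\rk\cN\le e$. Differentiating a linear relation shows that the complement of $A$ is closed under raising an entry, so $A$ is a down-set. The maps \eqref{eq:derivative} embed $\bigoplus_{\alpha\in A}\OO(c_\alpha)$ in $\cN'$ with finite colength. By Lemma~\ref{lem:downset},
\[
\gamma|A|\ \ge\ \chi(\cN')\ \ge\ \sum_{\alpha\in A}\bigl(c+1-\sigma(\alpha)\bigr)\ \ge\ |A|\bigl(c+1-\tfrac12\log_2e\bigr).\qedhere
\]
\end{proof}

\subsection{Subbundles of the direct image}
We first construct the bundle that will be modified. The argument for property (3) is the tangent space argument that Schofield \cite{Sch} used for general representations of quivers.

\begin{lemma}\label{lem:start}
There is a bundle $\cE_0$ with determinant $K+D$ that restricts to $\OO(n-1)^2$ on a general fiber and has the following properties.
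\begin{enumerate}
\item $\chi(\cE_0)\ge0$.
\item $R^1f_*\End\cE_0$ has length at most $\nu$.
\item Let $\cA$ be a line bundle such that $f^*f_*(\cA\otimes\cE_0)\otimes\cE_0^*\to\cA$ is surjective at the generic point of every component of every fiber. Then $R^1f_*(\cA\otimes\cE_0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow the blow-ups of Lemma~\ref{lem:ruling}. On each intermediate surface we keep the letters $K$ and $D$ for the canonical class and the direct image of $D$. On the Hirzebruch surface, $K+D$ has even fiber degree, so it equals $2B$ or $2B+F$ for some class $B$. Take $\cE=\OO(B)\oplus\OO(K+D-B)$. Since $K^2=8$, Riemann--Roch gives $\chi(\cE)=D^2/4$.

Let $\pi$ be the next blow-up, with center $p$ and exceptional curve $\Gamma$, and let $\pi^*D-\mu\Gamma$ be the new class $D$.
\begin{itemize}
\item If $\mu=2i+1$, take $\widetilde\cE=(\pi^*\cE)(-i\Gamma)$. Then $\chi$ drops by $i(i+1)<\mu^2/4$, and $R\pi_*\End\widetilde\cE=\End\cE$.
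\item If $\mu=2i$, choose a line $L$ in the fiber of $\cE$ at $p$. Take for $\widetilde\cE$ the kernel of the map $(\pi^*\cE)((1-i)\Gamma)\to\OO_\Gamma(i-1)$ given by the quotient by $L$. Then $\chi$ drops by $i(i-1)+i=\mu^2/4$. Near $\Gamma$, the bundle $\widetilde\cE$ is a twist of $\OO\oplus\OO(-\Gamma)$. Hence $R\pi_*\End\widetilde\cE$ is the sheaf of endomorphisms of $\cE$ that preserve $L$, which has colength one in $\End\cE$.
\end{itemize}
In both cases the determinant is again $K+D$, and the inequality $\chi\ge D^2/4$ persists. As $D$ is nef on $X$, this gives (1).

The length of $R^1f_*\End\cE$ is zero at the start, and it is unchanged by an odd step. An even step raises it by at most one. It does not raise it if some endomorphism of $\cE$, defined near the fiber, fails to preserve $L$. Before the first even step in a fiber, $\cE$ is a sum of two isomorphic line bundles near that fiber. We take $L$ along the first summand, so the endomorphism exchanging the summands does not preserve $L$, and $\widetilde\cE$ is still a sum of line bundles near the fiber. At the second even step we take $L$ along neither summand, so the projection to a summand does not preserve it. Only the later even steps can raise the length. The multiplicity $r\mu_q$ has the parity of $\mu_q$, so there are $\nu$ such steps. This gives (2).

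Let $\cE_0$ be a very general member of a complete family containing the bundle just built. The length in (2) is at most $h^1((\End\cE)(NF))$ for every $N$, with equality for $N\gg0$, so (2) persists by semicontinuity. There are only countably many line bundles on $X$. We may therefore assume that for each line bundle $\cB$ the cup product
\[
H^1(\End\cE_0)\otimes H^0(\cB\otimes\cE_0)\to H^1(\cB\otimes\cE_0)
\]
is zero.

Let $\cA$ be as in (3), so that $R^1f_*(\cA\otimes\cE_0)$ has finite support, and take $\cB=\cA(NF)$ with $N\gg0$. A general section $s$ of $\cB\otimes\cE_0$ vanishes identically on no component of the fibers above that support. The map $\End\cE_0\to\cB\otimes\cE_0$ that evaluates on $s$ is surjective wherever $s\ne0$. Since the fibers are curves, it induces a surjection on $R^1f_*$. Both of these sheaves have finite length, so the composite
\[
H^1(\End\cE_0)\to H^1(\cB\otimes\cE_0)\to H^0\bigl(R^1f_*(\cB\otimes\cE_0)\bigr)
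\]
is surjective. Its first map is zero, which proves (3).
\end{proof}

For a coherent sheaf $\cA$ put $Z(\cA)=2\ch_2(\cA)+D\cdot c_1(\cA)$, and call $D\cdot c_1(\cA)$ its \emph{degree}. The \emph{splitting numbers} of a torsion-free sheaf are the degrees of the summands of its restriction to the generic fiber $X_\eta$ of $f$. The next lemma is an elementary relative of results on the Bridgeland stability of line bundles, such as those in \cite{AM}.

\begin{lemma}\label{lem:hodge}
Let $\cA$ be torsion-free and let $\psi:\cA\to\OO_X$ be a map. Suppose that the splitting numbers of $\cA$ are greater than $-n$ and that those of $\ker\psi$ are at most $-n$. Then $Z(\cA)\le0$.
\end{lemma}

\begin{proof}
Consider first a torsion-free sheaf of rank one with first Chern class $w$, and let $\alpha=w\cdot F$. The class $w-\frac{\alpha}{e}D$ is orthogonal to $F$, so its square is at most zero by the Hodge index theorem. Since $D^2\ge0$, we get $2\ch_2\le w^2\le\frac\alpha n\,w\cdot D$.

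Now let $\cB$ be torsion-free with splitting numbers $\alpha_1\ge\dots\ge\alpha_\rho$. The splitting on $X_\eta$ defines a filtration $0=\cB_0\subset\dots\subset\cB_\rho=\cB$ whose $i$-th quotient is torsion-free of rank one with splitting number $\alpha_i$. Let $d_i$ be the degree of this quotient, and put $\theta_i=1+\alpha_i/n$ for $1\le i\le\rho$ and $\theta_0=\theta_{\rho+1}=0$. The rank one case and summation by parts give
\begin{equation}\label{eq:abel}
Z(\cB)\le\sum_{i=1}^\rho\theta_id_i=\sum_{i=1}^\rho(\theta_i-\theta_{i+1})\deg\cB_i=\sum_{i=1}^\rho(\theta_i-\theta_{i-1})\deg(\cB/\cB_{i-1}).
\end{equation}

Because $D$ is nef, the degrees of the subsheaves of $\ker\psi$ are bounded above, and saturating a subsheaf does not lower its degree. Choose a saturated subsheaf $\cA^+\subseteq\ker\psi$ of maximal degree, possibly zero. By maximality, every quotient of $\cA^+$ has degree at least zero and every subsheaf of $\ker\psi/\cA^+$ has degree at most zero. Subsheaves of $\OO_X$ also have degree at most zero, so the same holds for all subsheaves of the torsion-free sheaf $\cA/\cA^+$.

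For $\cB=\cA/\cA^+$ the numbers $\theta_1,\dots,\theta_\rho$ are positive, and the second sum in \eqref{eq:abel} shows that $Z(\cA/\cA^+)\le0$. For $\cB=\cA^+$ they are at most zero, and the third sum shows that $Z(\cA^+)\le0$. The function $Z$ is additive, so the lemma follows.
\end{proof}

Over a dense open set $T\subseteq\PP^1$ we fix identifications $f^{-1}(T)=T\times\PP^1$ and $\cE_0=\OO(n-1)^2$. Let $S_i$ be the space of binary forms of degree $i$ over $\CC(z)$, with $S_{-1}=0$. The generic fiber of $f_*\cE_0$ is $S_{n-1}\oplus S_{n-1}$. For a subspace $U\subseteq S_{n-1}$ we set
\[
U^-=\{g\in S_{n-2}:S_1g\subseteq U\},\qquad j(U)=\dim U-\dim U^-.
\]

\begin{proposition}\label{prop:subbundles}
Let $U\neq0$, let $j=j(U)$, and let $\cN\subseteq f_*\cE_0$ be the subbundle with generic fiber $U\oplus U$. Then $j\ge1$ and
\[
\chi(\cN)\le j\,\chi(\cE_0)+2(j-1)\nu.
\]
\end{proposition}

\begin{proof}
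On $X_\eta=\PP^1_{\CC(z)}$ there is the standard exact sequence
\[
0\to S_{n-2}\otimes\OO(-1)\to S_{n-1}\otimes\OO\to\OO(n-1)\to0.
\]
Its first map embeds $U^-\otimes\OO(-1)$ as a subbundle of $U\otimes\OO$. The quotient $\cB$ is a globally generated bundle of rank $j$ with $H^0(\cB)=U$. It has a map to $\OO(n-1)$ that is injective on global sections. In particular $j\ge1$. Put $\cA_\eta=\cB(1-n)$. The summands of $\cA_\eta$ have degrees greater than $-n$, and those of the kernel of $\psi:\cA_\eta\to\OO$ have degrees at most $-n$.

The generic fiber of $\cN$ is $H^0(\cA_\eta\otimes\cE_0)$. Evaluation thus maps $f^*\cN\otimes\cE_0^*$ to the direct image of $\cA_\eta$ on $X$. Let $\cA$ be the image of this map. It is a torsion-free coherent sheaf that restricts to $\cA_\eta$ on $X_\eta$. Since $\cN\subseteq f_*\cE_0$, the map $\psi$ sends $\cA$ into $\OO_X$. We obtain inclusions
\[
\cN\subseteq f_*(\cA\otimes\cE_0)\subseteq f_*(\cA^{**}\otimes\cE_0)\subseteq f_*\cE_0.
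\]
The first two are equalities, because the ranks agree and $\cN$ is saturated in $f_*\cE_0$. By \eqref{eq:RR} and Lemma~\ref{lem:hodge},
\[
\chi(\cN)\le j\,\chi(\cE_0)+\len R^1f_*(\cA\otimes\cE_0),
\]
and the same holds with $\cA^{**}$ in place of $\cA$. If $j=1$, Lemma~\ref{lem:start}(3) applies to $\cA^{**}$ and we are done.

If $j\ge2$, it suffices to bound the length by $j\nu$. Work near a point of $\PP^1$. At the generic point of each component of the fiber, $\cA$ is free of rank $j$ and is generated by the images of the maps $\cE_0^*\to\cA$ given by local sections of $\cN$. Each further general section enlarges the image modulo the maximal ideal until that image is everything. So $j$ general sections give a map $(\cE_0^*)^j\to\cA$ that is surjective at all these generic points. It follows that $(R^1f_*\End\cE_0)^j$ maps onto $R^1f_*(\cA\otimes\cE_0)$ near the chosen point. Now apply Lemma~\ref{lem:start}(2).
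\end{proof}

\subsection{An almost balanced direct image}

\begin{theorem}\label{thm:balanced}
There is a bundle $\cE$ of rank two on $X$ with determinant $K+D$ such that
\begin{enumerate}
\item $\cE$ restricts to $\OO(n-1)^2$ on a general fiber and to $\OO\oplus\OO(-1)$ on $O_1$ and $O_2$,
\item $\chi(\cE)=-2\nu$ and $R^1f_*\cE=0$,
\item $f_*\cE=\bigoplus_{i=1}^e\OO(c_i)$ with $\left|c_i+1+\frac{2\nu}e\right|\le\frac12\log_2e$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $h=\chi(\cE_0)+2\nu\ge0$, and choose $m\ge2h^0(\cE_0)+4\nu$ with $m+h$ even. Let $F_1,\dots,F_{m+h}$ be the fibers above general points $z_i\in T$. Define $\cE$ by the exact sequence
\[
0\to\cE\to\cE_0\bigl(\tfrac{m+h}2F\bigr)\to\bigoplus_{i\le m}\OO_{F_i}(n-1)\oplus\bigoplus_{i>m}\OO_{F_i}(n)\to0.
\]
For $i\le m$ the map on $F_i$ is $(g_1,g_2)\mapsto\tau_ig_1-g_2$ with a general scalar $\tau_i$. For $i>m$ it is $(g_1,g_2)\mapsto y_i'g_1-y_ig_2$ with general linear forms $y_i,y_i'$. Then $\cE$ is a bundle with determinant $K+D$, and $\chi(\cE)=\chi(\cE_0)-h=-2\nu$.

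Regard $z_i$ together with $\tau_i$, or with the coefficients of $y_i$ and $y_i'$, as a block of indeterminates. For general values, $f_*\cE$ has the splitting type of the modification $\cV'$ of $\cV=(f_*\cE_0)(\frac{m+h}2)$ along the subspaces
\[
W_i=S_{n-1}\cdot(1,\tau_i)\quad(i\le m),\qquad W_i=S_{n-2}\cdot(y_i,y_i')\quad(i>m).
\]
We claim that
\begin{equation}\label{eq:claim}
\chi(\cN')\le-2\nu\quad\text{for every nonzero subbundle }\cN\subseteq\cV.
\end{equation}
Let $N\subseteq S_{n-1}\oplus S_{n-1}$ be the generic fiber of $\cN$, of dimension $\rho$, and let $\cN_0$ be the subbundle of $f_*\cE_0$ with the same generic fiber. Since $z_i$ is an indeterminate, the fiber of $\cN$ at $z_i$ is $N$ with $z$ renamed $z_i$. Therefore
\[
\chi(\cN')=\chi(\cN_0)+\sum_{i=1}^{m+h}\Bigl(\dim(N\cap W_i)-\frac\rho2\Bigr).
\]
Two general subspaces $W$ of the same kind meet in zero, so no term of the sum is positive.

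Suppose that the terms with $i\le m$, which are all equal, are negative. Then $\chi(\cN')\le h^0(\cE_0)-m/2\le-2\nu$.

Suppose instead that they vanish. For general $\tau$ the space $U_\tau=\{g:(g,\tau g)\in N\}$ then has dimension $\rho/2$, and $N=U_\tau\cdot(1,\tau)\oplus U_{\tau'}\cdot(1,\tau')$ for general $\tau,\tau'$. A third general vector $(1,\tau'')$ is a combination of $(1,\tau)$ and $(1,\tau')$ with nonzero coefficients, so $U_{\tau''}\subseteq U_\tau\cap U_{\tau'}$. These spaces are thus equal to a single space $U$, and $N=U\oplus U$. For $i>m$ we have $N\cap W_i=U^-\cdot(y_i,y_i')$, so each of these $h$ terms equals $-j(U)$. Proposition~\ref{prop:subbundles} gives
\[
\chi(\cN')\le j\,\chi(\cE_0)+2(j-1)\nu-jh=-2\nu.
\]
This proves \eqref{eq:claim}.

For $\cN=\cV$ the claim says $\chi(f_*\cE)\le\chi(\cE)$. The sheaf $R^1f_*\cE$ has finite length, so it is zero and $\chi(\cV')=-2\nu$. Proposition~\ref{prop:log} with $\gamma=-2\nu/e$ gives the upper bound in (3).

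For the lower bound, multiplication by $\prod(z-z_i)$ identifies $(\cV')^*(-2)$ with the modification of $\cV^*(m+h-2)$ along the annihilators $W_i^\perp$. The annihilator of a subbundle $\cN$ is modified to $(\cV'/\cN')^*(-2)$, whose Euler characteristic is $\chi(\cN')+2\nu$. This number is at most zero if $\cN\ne0$, and it is $2\nu$ if $\cN=0$. Proposition~\ref{prop:log} with $\gamma=2\nu/e$, applied to the summands $\OO(-c_i-2)$, gives the lower bound.

Finally, $(\End\cE)(K+O_i)$ has no sections on a general fiber, so $H^1(\End\cE)$ maps onto $H^1(\End\cE|_{O_i})$. A complete family containing $\cE$ therefore restricts to a complete family of bundles of degree $(K+D)\cdot O_i=-1$ on $O_i$. Hence a general deformation of $\cE$ satisfies (1). It still satisfies (2) and (3), which are open conditions.
\end{proof}

\section{\large A Pfaffian formula for the residual resultant}\label{s:resultant}

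\subsection{Acyclic bundles}
A logarithmic twist removes the cohomology that Theorem~\ref{thm:balanced} leaves.

\begin{proposition}\label{prop:acyclic}
Let $D_0=(a,b)-rE$ be nef, with $r$ odd and $d=a+b>0$. Let $n_1,n_2$ be integers with
\[
n_1,n_2\ \ge\ 1+\log_2(d+2)+\frac{4\nu}d.
\]
Then there is an acyclic admissible bundle with determinant $K+D_0+(n_1,n_2)$.
\end{proposition}

\begin{proof}
Choose $\epsilon\in\{0,1\}$ so that $d+n_1+n_2-\epsilon$ is even, and write $(n_1-\epsilon,n_2)=2(t_1,t_2)+(\epsilon_1,\epsilon_2)$ with $\epsilon_i\in\{0,1\}$. The nef class $D=D_0+(\epsilon_1,\epsilon_2)$ has even fiber degree $e$, with $d\le e\le d+2$. Let $\cE$ be the bundle of Theorem~\ref{thm:balanced}, and put $t=\lfloor\frac{2\nu}e+\frac12\log_2e\rfloor$. Then $H^1(\cE(tF))=0$. The hypothesis gives $2t\le n_i-1$, so $t_1,t_2\ge t$.

For $1\le i\le t$, the restriction of $\cE(tF+iO_1)$ to $O_1$ is $\OO(t-i)\oplus\OO(t-i-1)$, which has no $H^1$. The same holds for the disjoint curve $O_2$. Adding these curves one at a time, we get $H^1(\cE(t,t))=0$.

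Let $\Gamma$ be a general curve of class $(1,0)$ or $(0,1)$, and let $\cE'$ be admissible with $H^1(\cE')=0$. By Lemma~\ref{lem:admissible}, the bundle $\cE'(\Gamma)|_\Gamma\cong\cE'|_\Gamma$ has no $H^1$. Hence $\cE'(\Gamma)$ has no $H^1$. Neither does the preimage in $\cE'(\Gamma)$ of a rank one summand of $\cE'(\Gamma)|_\Gamma$, and this preimage has determinant $\det\cE'+\Gamma$.

The first operation shows that $H^1(\cE(t_1,t_2))=0$. If $\epsilon=1$ we then apply the second operation once, with $\Gamma$ of class $(1,0)$. The result is admissible, has the required determinant, and has no $H^1$. Corollary~\ref{cor:nosections} completes the proof.
\end{proof}

This yields rank two Ulrich bundles with no hypothesis on $H^1$ of the polarization.

\begin{cor}\label{cor:ulrich}
Let $Y$ be the blow-up of $Q$ at any finite set of distinct points. Let $D_0=(a,b)-\sum\mu_qE_q$ be nef with $a+b>0$, and let $H=D_0+(n_1,n_2)$ be very ample with $n_1,n_2\ge1+\log_2(a+b+2)$. Then $(Y,H)$ carries an Ulrich bundle of rank two with determinant $K_Y+3H$.
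\end{cor}

\begin{proof}
Here $\nu=0$. Let $\cE$ be the bundle of Proposition~\ref{prop:acyclic} on the blow-up $\pi:X\to Y$ at $o_1,o_2$. Its restriction to $O_i$ has degree $-1$ and no $H^1$, by Lemma~\ref{lem:admissible}, so it is $\OO\oplus\OO(-1)$. On the formal neighborhood of $O_i$ we therefore have $\cE\cong\OO\oplus\OO(O_i)$. Thus $\pi_*\cE$ is an acyclic bundle with determinant $K_Y+H$. Its Serre dual $(\pi_*\cE)(-H)$ is acyclic too, which means that $(\pi_*\cE)(H)$ is Ulrich.
\end{proof}

\subsection{The skew-symmetric matrix}
The use of rank two bundles to produce Pfaffian formulas for resultants is due to Eisenbud and Schreyer \cite{ESW}. The block form of the matrix below is familiar from the study of symplectic bundles on the plane \cite{Ott}.

\begin{theorem}\label{thm:resultant}
Let $G\subseteq R$ be any bihomogeneous ideal with finitely many zeros in $Q$, and suppose that $\cG(k,l)$ is globally generated, with $k+l>0$. Let $(a_i,b_i)\ge(k+1,l+1)$ for $i=0,1,2$, and assume that both $\sum_i(a_i-k)$ and $\sum_i(b_i-l)$ are at least
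\[
1+\log_2(3k+3l+2)+\frac{4\nu}{3(k+l)}.
\]
Then there are matrices $B_i(f_i)$, linear in $f_i\in V_i$, such that up to a nonzero constant
\[
\Res_\cG(f_0,f_1,f_2)=\Pf\begin{pmatrix}0&B_2(f_2)&-B_1(f_1)^T\\-B_2(f_2)^T&0&B_0(f_0)\\B_1(f_1)&-B_0(f_0)^T&0\end{pmatrix}.
\]
The matrix has size $2(N_0+N_1+N_2)$, which is twice the degree of $\Res_\cG$.
\end{theorem}

\begin{proof}
Put $D=H_0+H_1+H_2$. Proposition~\ref{prop:acyclic} with $D_0=(3k,3l)-3E$ gives an acyclic bundle $\cE$ with determinant $K+D$. Its Serre dual $\cE(-D)$ is also acyclic. The bundles $\cE(H_i-D)$ and $\cE(-H_i)$ are Serre dual to each other. They embed in $\cE$, so they have no $H^0$, and hence no $H^2$. By \eqref{eq:RR}, the space $Y_i=H^1(\cE(H_i-D))$ has dimension $H_i\cdot(D-H_i)$. These dimensions add up to $2(N_0+N_1+N_2)$.

Let $(i,i',i'')$ be a permutation of $(0,1,2)$. For $\xi\in Y_i$ and $\xi'\in Y_{i'}$, the product $f_{i''}\cdot(\xi\wedge\xi')$ lies in $H^2(\OO_X(K))=\CC$. It is unchanged when $\xi$ and $\xi'$ are exchanged, because the cup product on $H^1$ and the wedge product on $\cE$ both change sign. Multiplying it by the sign of the permutation, we obtain a skew-symmetric form on $Y_0\oplus Y_1\oplus Y_2$ with a matrix of the stated shape. Under Serre duality this form is the map induced on $H^1$ by the middle differential of the Koszul complex
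\[
0\to\cE(-D)\to\bigoplus_i\cE(H_i-D)\to\bigoplus_i\cE(-H_i)\to\cE\to0.
\]

If $\Res_\cG(f_0,f_1,f_2)\ne0$, this complex is exact. Its outer terms are acyclic, so the form is nondegenerate. The Pfaffian thus vanishes only where the irreducible polynomial $\Res_\cG$ does, so it is a nonzero constant times a power of $\Res_\cG$. Both polynomials have degree $N_0+N_1+N_2$ by Proposition~\ref{prop:res}, so the exponent is one.
\end{proof}

\section{\large Implicitization by Pfaffians}\label{s:implicit}

Let $p_0,\dots,p_3\in R_{(a,b)}$ have no common factor, and suppose that the closure of the image of $\lambda=[p_0:p_1:p_2:p_3]$ is a surface $\Lambda\subset\PP^3$, with irreducible equation $\Phi$. We use the notation of section~\ref{s:base} for $G=(p_0,\dots,p_3)$. The class $H=(a,b)-E$ defines a morphism $\phi:X\to\PP^3$ that resolves $\lambda$, and
\[
\delta=H^2=2ab-\sum_q\mu_q^2=\deg\lambda\cdot\deg\Phi.
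\]
No condition on $(a,b)$ is needed in this section.

\begin{theorem}\label{thm:implicit}
Let $c$ be an integer with $c\ge4\nu+(a+b+1)\log_2(2a+2b+2)$, and let $\ell_1,\dots,\ell_c$ be any nonzero linear forms on $\PP^3$. Then there is a skew-symmetric matrix $M$ of linear forms, of size $2(\delta+c)$, with
\[
\Pf(M)=\ell_1\cdots\ell_c\cdot\Phi^{\deg\lambda}.
\]
In particular, $\Phi(x,y,z,1)^{\deg\lambda}$ is the Pfaffian of a matrix of affine linear forms of size $2(\delta+c)$.
\end{theorem}

We find a self-dual sheaf on $\Lambda$ with little cohomology, and then remove that cohomology one dimension at a time by attaching planes. Fix a general linear form $w$. The curve $C\subset X$ on which it vanishes is smooth and irreducible, and it is disjoint from the curves contracted by $\phi$.

\subsection{A bundle with little cohomology}

\begin{proposition}\label{prop:framed}
There is a bundle $\cE$ of rank two with determinant $K+H$ such that $\cE|_C$ is acyclic and
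\[
h^1(\cE)\le4\nu+(a+b+1)\log_2(2a+2b+2).
\]
\end{proposition}

\begin{proof}
Put $d=a+b\ge2$. The bundle of Theorem~\ref{thm:balanced} has $h^1\le2\nu+\frac e2\log_2e$. If $d$ is even we take this bundle for $D=H$. If $d$ is odd we take it for $D=H+\Gamma$, where $\Gamma$ is a general curve of class $(1,0)$. Its restriction to $\Gamma$ then has degree $b-2$, so it has a quotient line bundle with at most $b/2$ independent sections, and we pass to the kernel of the map to this quotient. In both cases Corollary~\ref{cor:nosections} leads to an admissible bundle $\cE$ with determinant $K+H$, with $H^0(\cE)=0$, and with
\[
h^1(\cE)\le\kappa:=2\nu+\tfrac12(d+1)\log_2(d+1)+\tfrac12d.
\]
By Serre duality, $h^0(\cE|_C)\le h^1(\cE(-H))=h^1(\cE)\le\kappa$. We show that $h^0(\cE|_C)$, if it is not zero, can be lowered at the cost of raising $h^1(\cE)$ by one.

Let $s$ be a nonzero section of $\cE|_C$. Since $\det\cE|_C=\omega_C$, the formula $\theta(v)=(s\wedge v)s$ defines a nonzero nilpotent map $\theta:\cE|_C\to\cE|_C\otimes\omega_C$. It has at most one extension to a map $\cE\to\cE(K+H)$, because $\Hom(\cE,\cE(K))=0$. If an extension exists, it is not a scalar at a general point. We can therefore choose $p\notin C$ and a line $L$ in the fiber at $p$ so that $\theta$ does not extend to a map $\cE_L\to\cE_L(K+H)$.

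Apply Serre duality to the exact sequence
\[
\Ext^1(\cE_L,\cE_L)\to H^1(\End\cE|_C)\to\Ext^2(\cE_L,\cE_L(-H)).
\]
It shows that $\theta$ pairs nontrivially with some class $\beta$ in the image of the first map. This pairing is $s\wedge\beta s\in H^1(\omega_C)$, so $\beta s\ne0$. The number of sections on $C$ is therefore not constant near $\cE_L$ in a complete family. By Lemma~\ref{lem:smoothing}, a general deformation $\cE'$ of $\cE_L$ is an admissible bundle with $h^0(\cE'|_C)<h^0(\cE|_C)$. It has $H^0(\cE')=0$, so $h^1(\cE')=-\chi(\cE')=h^1(\cE)+1$.

After at most $\kappa$ steps we reach a bundle with no sections on $C$ and with $h^1\le2\kappa$. Its restriction to $C$ has Euler characteristic zero, so it is acyclic.
\end{proof}

\subsection{Attaching planes}
Let $P$ be the coordinate ring of $\PP^3$, let $\cK$ be the sheaf of rational functions on $\PP^3$, and put $\cQ=(\cK/\OO)(-3)$. On Cohen--Macaulay sheaves of pure dimension two,
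\[
\cM^\vee=\mathcal{H}om(\cM,\cQ)=\mathcal{E}xt^1(\cM,\OO(-3))
\]
is an exact duality. We call such a sheaf \emph{skew} if it is equipped with a skew-symmetric pairing $\beta:\cM\times\cM\to\cQ$ that induces an isomorphism $\cM\cong\cM^\vee$. For a skew sheaf, Serre duality reads
\begin{equation}\label{eq:duality}
H^i(\cM)^*\cong H^{2-i}(\cM(-1)).
\end{equation}
We write $[\cM]$ for the divisor defined by the lengths of $\cM$ at its generic points.

\begin{definition}
A skew sheaf $\cM$ is \emph{good} if $H^0(\cM)=0$ and the $P$-module of finite length $I(\cM)=\bigoplus_{i\ge0}H^1(\cM(i))$ has two properties: $I(\cM)/wI(\cM)$ is concentrated in degree zero, and the kernel of multiplication by $w$ on $I(\cM)$ is generated in degree zero.
\end{definition}

\begin{lemma}\label{lem:push}
Let $\cE$ be as in Proposition~\ref{prop:framed}. There is a good skew sheaf $\cM$ with $[\cM]=2\deg\lambda\cdot\Lambda$ and $h^1(\cM)\le h^1(\cE)$.
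\end{lemma}

\begin{proof}
Let $X\xrightarrow{g}Y\xrightarrow{\rho}\PP^3$ be the Stein factorization of $\phi$, so that $Y$ is normal, $g$ is birational and $\rho$ is finite. Put $\cM=\rho_*((g_*\cE)^{**})$. This sheaf is Cohen--Macaulay and has the stated divisor. Off a finite subset of $Y$, the wedge product is a perfect pairing on $(g_*\cE)^{**}$ with values in $\omega_Y(1)$. By reflexivity it extends to a perfect pairing on $Y$. Composing with the trace $\rho_*\omega_Y(1)\to\cQ$ makes $\cM$ skew, by duality for the finite map $\rho$. Moreover $h^1(\cM)\le h^1(g_*\cE)\le h^1(\cE)$.

The restriction of $\cM$ to the plane $w=0$ is the acyclic sheaf $\cM_0=\phi_*(\cE|_C)$. Since $H^0(\cM_0(i))=0$ for $i\le0$, we have $H^0(\cM)=0$. The sheaf $\cM_0$ is $1$-regular. Thus $H^1(\cM_0(i))=0$ for $i\ge0$, which gives the first property of $I(\cM)$. The kernel of $w$ on $I(\cM)$ is a quotient of $\bigoplus_{i\ge0}H^0(\cM_0(i+1))$, which is generated in degree zero by regularity.
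\end{proof}

\begin{lemma}\label{lem:plane}
Let $\cM$ be a good skew sheaf with $H^1(\cM)\ne0$, and let $\Pi$ be any plane. There is a good skew sheaf $\cM'$ with $[\cM']=[\cM]+2\Pi$ and $h^1(\cM')=h^1(\cM)-1$.
\end{lemma}

\begin{proof}
Write $I=I(\cM)$. As $I$ is nonzero and of finite length, $w$ has a nonzero kernel on $I$, and hence on $I_0$. Since $wI_0=I_1$, we get $\dim I_1<\dim I_0$. The equation of $\Pi$ therefore annihilates a nonzero class $\xi\in H^1(\cM)$. This gives an extension
\[
0\to\cM\to\cM_1\to\OO_\Pi\to0
\]
whose connecting map sends $1$ to $\xi$.

Put $\cM_2=\cM_1^\vee$, with evaluation pairing $\langle\ ,\ \rangle:\cM_2\times\cM_1\to\cQ$. There is a surjection $\pi:\cM_2\to\cM$ defined by $\langle u,v\rangle=\beta(\pi u,v)$ for $v\in\cM$. Its kernel is $\OO_\Pi^\vee=\OO_\Pi(-2)$. The sheaves $\OO_\Pi(-2)$ and $\OO_\Pi(-1)$ are acyclic, so
\begin{equation}\label{eq:ext}
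\Ext^i_{\PP^3}(\OO_\Pi,\OO_\Pi(-2))=0\quad\text{for all }i.
\end{equation}
Hence the class of $\cM_2$ in $\Ext^1(\cM,\OO_\Pi(-2))$ lifts to $\Ext^1(\cM_1,\OO_\Pi(-2))$. We obtain an extension
\[
0\to\OO_\Pi(-2)\to\cM'\xrightarrow{\ \pi\ }\cM_1\to0
\]
in which $\pi^{-1}(\cM)=\cM_2$ and $\pi$ extends the map above. In particular $\cM'/\cM_2=\OO_\Pi$.

We claim that there is a unique pairing $\beta'$ on $\cM'$ such that
\[
\beta'(u,v)=\langle u,\pi v\rangle,\qquad\beta'(v,u)=-\langle u,\pi v\rangle\qquad(u\in\cM_2,\ v\in\cM').
\]
The two formulas agree on $\cM_2\times\cM_2$ because $\beta$ is skew-symmetric. The second formula defines a map $\cM'\to\cM_2^\vee$. The first lifts its restriction to $\cM_2$ along the surjection $(\cM')^\vee\to\cM_2^\vee$, whose kernel is $\OO_\Pi(-2)$. By \eqref{eq:ext}, this lift extends uniquely to a lift on $\cM'$, which proves the claim. The pairing $(u,v)\mapsto-\beta'(v,u)$ satisfies the same formulas, so $\beta'$ is skew-symmetric. It is perfect because it induces isomorphisms on the three quotients $\OO_\Pi(-2)$, $\cM$, $\OO_\Pi$ of the filtration.

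The cohomology sequences give $H^0(\cM')=0$ and $I'=I(\cM')=I/P\xi$. So $h^1$ drops by one, and $I'/wI'$ is concentrated in degree zero. The snake lemma gives an exact sequence
\[
(0:_Iw)\to(0:_{I'}w)\to(P\xi/wP\xi)_{\ge1}(1)\to0.
\]
Its outer terms are generated in degree zero, so the middle term is too.
\end{proof}

The last step is the linear case of the structure theorem for skew-symmetric resolutions \cite[Theorem B]{Bea00}. We include the argument because our supports may be nonreduced.

\begin{proof}[Proof of Theorem~\ref{thm:implicit}]
By Proposition~\ref{prop:framed} and Lemma~\ref{lem:push} there is a good skew sheaf with divisor $2\deg\lambda\cdot\Lambda$ and with $h^1=c_0\le c$. Apply Lemma~\ref{lem:plane} to the planes $\ell_i=0$ for $i=1,\dots,c_0$. The result is a skew sheaf $\cM$ with $H^0(\cM)=H^1(\cM)=0$, whose divisor is defined by $\Psi^2$, where $\Psi=\ell_1\cdots\ell_{c_0}\Phi^{\deg\lambda}$. By \eqref{eq:duality}, both $\cM$ and $\cM(-1)$ are acyclic. This says that $\cM(1)$ is an Ulrich sheaf, so by \cite[Proposition 2.1]{ESW} there is a linear resolution
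\[
0\to\OO(-2)^N\xrightarrow{\ A\ }\OO(-1)^N\to\cM\to0.
\]
Here $\det A$ is a nonzero constant times $\Psi^2$, so $N=2(\delta+c_0)$.

Let $v_1,\dots,v_N\in H^0(\cM(1))$ be the generators. Each $\beta(v_i,v_j)$ is a global section of $(\cK/\OO)(-1)$. As $\OO(-1)$ is acyclic, it is represented by a unique homogeneous rational function of degree $-1$. These functions form a skew-symmetric matrix $B$. The columns of $A$ are relations among the $v_i$, so the entries of $A^TB$ are regular of degree zero, that is, constant.

If a constant vector $x$ satisfies $A^TBx=0$, then $Bx=0$. The section $\sum x_jv_j$ then pairs to zero with every generator, so $x=0$. Thus $A^TB$ is invertible, and
\[
M=B^{-1}=(A^TB)^{-1}A^T
\]
is a skew-symmetric matrix of linear forms. Its determinant is a nonzero constant times $\Psi^2$, and after rescaling $\Pf(M)=\Psi$. We finish by adding a diagonal block $\left(\begin{smallmatrix}0&\ell_i\\-\ell_i&0\end{smallmatrix}\right)$ for each $i>c_0$.
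\end{proof}

\begin{remark}
If $\delta\ge\nu+(a+b)\log_2(a+b)$, the matrix has size $O(\delta)$. General surfaces have no such representation. Skew-symmetric matrices of affine linear forms of size $N$ depend on $2N(N-1)$ parameters, so a general polynomial of degree $\delta$ in three variables requires $N\ge\sqrt{\delta^3/12}$.
\end{remark}

\begin{remark}
The theorem also covers triangular surfaces. Compose a map of degree $d$ from $\PP^2$ with a projection of the quadric $Q$ from one of its points, in general coordinates on $\PP^2$. The result has bidegree $(d,d)$. It has one new proper base point with no point infinitely near to it, so $\nu$ and $\delta$ are unchanged.
\end{remark}

\section{\large Examples}\label{s:examples}

\begin{example}[The number $\nu$]
Let $x,y$ be local coordinates at a proper base point. The ideal $(x,y)^m$ has a single base point, of multiplicity $m$. The multiplicities for $(x,y^r)$ are $1,\dots,1$, and those for $(x^2,y^3)$ are $2,1,1$. None of these ideals contributes to $\nu$. The ideal $(x,y^r)^2$ has $r$ base points of multiplicity two and contributes $\max\{0,r-2\}$. For a parametrization of bidegree $(a,b)$ one always has $4\nu\le\sum\mu_q^2<2ab$.
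\end{example}

\begin{example}[Surfaces of small degree with many fat base points]\label{ex:fat}
Let $g_0,g_1$ be general forms of bidegree $(n,n)$, let $m\ge2$, and put
\[
p_i=\sum_{r=0}^mh_{ir}\,g_0^rg_1^{m-r}\qquad(0\le i\le3)
\]
with general forms $h_{ir}$ of bidegree $(1,1)$. Then $a=b=mn+1$. The base points are the $2n^2$ common zeros of $g_0$ and $g_1$. Each has multiplicity $m$, and none is a local complete intersection, since the initial forms of the $p_i$ span a space of dimension at least three.

The blow-up of these points is the graph of $[g_0:g_1]$ in $Q\times\PP^1$, and $\lambda$ is a general projection of its embedding by $\OO(1,1,m)$. So $\lambda$ is birational, $\nu=0$, and
\[
\delta=2(mn+1)^2-2m^2n^2=4a-2.
\]
Theorem~\ref{thm:implicit} gives a Pfaffian of size
\[
8a-4+2\bigl\lceil(2a+1)\log_2(4a+2)\bigr\rceil=O(a\log a).
\]
For comparison, there are $a^2$ monomials of the bidegree $(a-1,a-1)$ used in the method of moving quadrics. Here $\chi(\OO_X(H))=4mn+4-mn^2$ is negative for $n\ge5$. In that range $H^1(\OO_X(H))\ne0$, and the construction of \cite{Cas} does not apply.
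\end{example}

\begin{example}[Residual resultants for fat points]
Take $G=(g_0,g_1)^m$ with $g_0,g_1$ as in Example~\ref{ex:fat}, so that $k=l=mn$. Theorem~\ref{thm:resultant} applies to three forms of bidegree $(mn+t,mn+t)$ whenever $3t\ge1+\log_2(6mn+2)$. The resultant has degree $N_i=4mnt+2t^2$ in each form.

For $m=2$ and $n=20$ we may take $t=3$. This concerns three curves of bidegree $(43,43)$ that are singular at $800$ assigned points. The points formally impose $2400$ conditions on a space of dimension $1936$, so they are far from independent. The residual resultant has degree $498$ in each form, and it is the Pfaffian of a matrix of linear forms of size $2988$.
\end{example}

\end{document}
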